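\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Lip}{\mathsf{Lip}_{1,0}}
\newcommand{\wass}{\mathsf{W}_1}
\newcommand{\gwass}{\mathsf{W}_1^{\sigma}}
\newcommand{\sS}{\mathsf{S}}
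\newcommand{\sT}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Limit Theorem for the Smooth 1-Wasserstein Distance]{A Necessary and Sufficient Condition for the Limit Theorem for the Smooth 1-Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the empirical smooth 1-Wasserstein distance (SWD) has a limit distribution. For every $P$ on $\R^d$ with finite mean, $\sqrt n\,\gwass(P_n,P)$ either converges in distribution to the supremum of a Gaussian process or tends to infinity in probability. It converges if and only if that supremum is finite. This condition does not depend on $\sigma$, and it involves $P$ only through the probabilities of unit cubes. The expected supremum also bounds $\sqrt n\,\E[\gwass(P_n,P)]$ for every $n$, up to a dimensional constant. We deduce the optimal tail condition in each dimension, together with the sharp dependence of the rate on $\sigma$. The critical number of moments is $\max(d,2)$, whereas earlier results in dimension $d\ge2$ need more than $d+2$. Finally, we give a deterministic criterion in terms of effective resistances, which is sufficient, and is necessary up to an iterated logarithm.

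\smallskip
\noindent\textbf{Keywords.} Donsker class, effective resistance, heavy tails, optimal transport, pregaussian class, smooth Wasserstein distance.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_n$ be the empirical measure of $n$ independent draws from a distribution $P$ on $\R^d$. When $d\ge3$, the 1-Wasserstein distance $\wass(P_n,P)$ is typically of order $n^{-1/d}$ \cite{FG}. The smooth 1-Wasserstein distance (SWD) is
\[
\gwass(P,Q):=\wass(P*\mathcal N_\sigma,Q*\mathcal N_\sigma),\qquad \mathcal N_\sigma:=\mathcal N(0,\sigma^2\mathrm I_d).
\]
For light-tailed $P$, it converges at the rate $n^{-1/2}$ in every dimension \cite{GGNP}.

Building on \cite{GGK}, Sadhu, Goldfeld and Kato \cite[Theorem 1]{SGK} proved that $\sqrt n\,\gwass(P_n,P)$ converges in distribution to the supremum $L_P^\sigma$ of a Gaussian process. In terms of the unit cubes $I_z$ centered at the lattice points, their hypothesis reads
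\begin{equation}\label{eq:old}
\sum_{z\in\Z^d}(1+\|z\|)\,P(I_z)^{1/2}<\infty .
\end{equation}
They verify it under $2d+2+\epsilon$ moments, and the Cauchy--Schwarz inequality shows that $d+2+\epsilon$ moments are enough. The bootstrap and the tests based on the SWD rest on this theorem, so it is natural to ask for which $P$ its conclusion is true. This paper answers that question.

\subsection{Contributions}

Our main result (Theorem~\ref{thm:main}) is that the limit theorem holds as soon as $L_P^\sigma$ is finite, and that otherwise $\sqrt n\,\gwass(P_n,P)\to\infty$ in probability. The dividing line is the convergence of a series $\sS(P)$, whose terms are the expected costs of transporting Gaussian noise on finite pieces of $\Z^d$. This series does not involve $\sigma$. We also prove the finite-sample comparison
\[
\E[L_P^\sigma]\le\sup_{n\ge1}\sqrt n\,\E\big[\gwass(P_n,P)\big]\le C_d\,\E[L_P^\sigma],
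\]
which holds for all $P$ and all $\sigma$. The key step moves the sample points a short distance so that their empirical measure fits under a multiple of the population measure. The cost of this move is then bounded by the Gaussian supremum itself.

We next find the best possible condition on the tails of $P$ (Theorem~\ref{thm:tail}). It is
\[
\int_1^\infty \!\sqrt{\log t}\;P(\|x\|>t)^{1/2}\dd t<\infty\quad(d=2),\qquad
\int_1^\infty \! t^{d/2-1}P(\|x\|>t)^{1/2}\dd t<\infty\quad(d\ge3).
\]
For radially decreasing densities this condition is also necessary, and the accompanying expectation bound is sharp uniformly in $\sigma$. For example, a multivariate $t$ distribution with $\nu>1$ degrees of freedom satisfies the limit theorem if and only if $\nu>\max(d,2)$. Condition \eqref{eq:old} requires $\nu>d+2$.

Lastly, we compare each term of $\sS(P)$ with the value of a deterministic convex program over electrical networks (Theorem~\ref{thm:network}). At distance $R$ from the origin, the two agree up to a factor $\sqrt{\log\log R}$. We have not been able to remove this factor. It does not enter Theorems~\ref{thm:main} and~\ref{thm:tail}.

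\subsection{Related Works}

On the real line, the limit theorem for the classic $\wass$ holds exactly when $\int_0^\infty P(|x|>t)^{1/2}\dd t<\infty$; see Gin\'e and Zinn \cite{GZ86} and del Barrio, Gin\'e and Matr\'an \cite{BGM}. We know of no earlier characterization for the SWD when $d\ge2$. Limit theorems for other orders and other kernels appear in \cite{GKNR,GKRS}. For the smooth $p$-Wasserstein cost, Cosso, Martini and Perelli \cite{CMP} obtain the rate $n^{-1/2}$ under more than $d+2p$ moments, which for $p=1$ is again the threshold $d+2$. Yang and Zhang \cite{YZ} reach the same threshold for two samples, and prove a central limit theorem under the alternative for $p>1$. On countable spaces, Tameling, Sommerfeld and Munk \cite{TSM} show that the analogue of \eqref{eq:old} characterizes convergence of the empirical process in a weighted $\ell^1$ norm. That norm is stronger than the transport norm considered here.

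In a Banach space of cotype 2, every pregaussian random vector satisfies the central limit theorem \cite[Chapter 10]{LT}. This explains the one-dimensional result, where the transport norm is an $L^1$ norm. The same route is not available for $d\ge2$, because the cotype of the transportation cost space over the plane is an open problem; see \cite{DKOS}. Our proof uses the geometry of cubes instead.

Several of our tools are borrowed. Decomposition into annuli is standard for unbounded supports \cite{FG,SH}, and Gaussian randomization of empirical processes goes back at least to \cite{GZ84}. The Hermite estimate for derivatives of smoothed Lipschitz functions is essentially that of \cite{SGK}. The Fourier bound in Lemma~\ref{lem:size} follows Bobkov and Ledoux \cite{BL}, and the matching lower bound for $d=2$ uses the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Convex minimization of effective resistance is studied in \cite{GBS}. A union bound over scales similar to the one in Theorem~\ref{thm:network} is used for dimension reduction in \cite{NSIZ}.

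\section{Background and Preliminaries}

\subsection{Notation}

We use $\|\cdot\|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $\dist_\infty$ for distance in the latter. The relation $a\lesssim_d b$ means $a\le C_d\,b$ with $C_d$ depending only on $d$, and similarly for other subscripts. We write $a\asymp_d b$ when this holds in both directions. The set $\cP_q(\R^d)$ consists of the Borel probability measures with finite $q$th moment. We put $Pf:=\int f\dd P$ and $m_2(P):=(P\|x\|^2)^{1/2}$. The variables $X,X_1,X_2,\dots$ are i.i.d.\ with law $P$, and $\GG_n:=\sqrt n(P_n-P)$. Finally, $\Lip$ is the set of 1-Lipschitz functions on $\R^d$ that vanish at the origin.

\subsection{The Smooth 1-Wasserstein Distance}

For $f\in\Lip$, let $f_\sigma(x):=\E[f(x+\sigma\xi)]$, where $\xi\sim\mathcal N(0,\mathrm I_d)$, and let $\bar f:=f_\sigma-f_\sigma(0)$. Then $\bar f\in\Lip$ and $|f_\sigma-f|\le\sigma\sqrt d$. With $\cF_\sigma:=\{f_\sigma:f\in\Lip\}$, Kantorovich--Rubinstein duality gives
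\[
\sqrt n\,\gwass(P_n,P)=\|\GG_n\|_{\cF_\sigma}=\sup_{f\in\Lip}|\GG_n(\bar f)|,\qquad P\in\cP_1(\R^d).
\]
The coordinate functions belong to $\cF_\sigma$.

Fix a countable set $\cD\subset\Lip$ that is dense for locally uniform convergence. For $P\in\cP_2(\R^d)$, let $G_P$ be the centered Gaussian process on $L^2(P)$ with covariance $\mathrm{Cov}_P$, and set
\[
L_P^\sigma:=\sup_{f\in\cD}|G_P(f_\sigma)|\in[0,\infty].
\]
By dominated convergence, $\{f_\sigma:f\in\cD\}$ is dense in $\cF_\sigma$ for the $L^2(P)$ norm. Hence $L_P^\sigma\ge|G_P(f_\sigma)|$ a.s.\ for each $f\in\Lip$, and $L_P^\sigma$ is the limit variable of \cite{SGK} whenever $G_P$ has a tight version on $\cF_\sigma$. For $P\notin\cP_2(\R^d)$ we set $L_P^\sigma:=\infty$.

We use four standard facts about centered Gaussian families; see \cite[Chapter 2]{GN} or \cite[Chapter 3]{LT}.
\begin{enumerate}[(G1)]
\item If $\mathrm{Cov}(\eta)\preceq\mathrm{Cov}(\eta')$, then $\E[\Phi(\eta)]\le\E[\Phi(\eta')]$ for every convex $\Phi$.
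\item If $\E[(\eta_i-\eta_j)^2]\le\E[(\eta_i'-\eta_j')^2]$ for all $i,j$, then $\E[\max_i\eta_i]\le\E[\max_i\eta_i']$.
\item If $\E[\eta_i^2]\le v$ for all $i$, then $\PP(\max_i\eta_i>\E[\max_i\eta_i]+t)\le e^{-t^2/(2v)}$ for $t\ge0$.
\item For a countable family, $\sup_i|\eta_i|$ is either a.s.\ infinite or integrable.
\end{enumerate}

\subsection{The Transport Cost of Gaussian Noise}

For $z\in\Z^d$, let $I_z:=z+[-\frac12,\frac12)^d$ and $p_z:=P(I_z)$. The complement of $I_0$ is partitioned by the shells
\[
A_k:=3^{k+1}I_0\setminus 3^kI_0,\qquad k\ge0 .
\]
On $A_k$ we have $3^k/2\le|x|_\infty\le3^{k+1}/2$. Put $V_k:=A_k\cap\Z^d$. Given a measure $\mu$ on $V_k$ and i.i.d.\ standard normal variables $g_z$, define
\[
Z_\mu(f):=\sum_{z\in V_k}\mu(\{z\})^{1/2}g_zf(z),\qquad S(\mu):=\E\Big[\sup_{f\in\Lip}Z_\mu(f)\Big].
\]
The supremum is a finite linear program. Its value is the least transport cost of cancelling the charges $\mu(\{z\})^{1/2}g_z$, when the origin may absorb charge of either sign. Clearly $S(t\mu)=\sqrt t\,S(\mu)$, and $S$ is nondecreasing in $\mu$ by (G1).

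\begin{definition}[Shell costs]
Let $\mu_k:=\sum_{z\in V_k}p_z\delta_z$. We set $s_k(P):=S(\mu_k)$ and $\sS(P):=\sum_{k\ge0}s_k(P)$.
\end{definition}

\section{Limit Distribution Theory}

\subsection{One-Sample Limit Distribution}

The following theorem covers every distribution for which the SWD is defined.

\begin{theorem}[Characterization of the limit theorem]\label{thm:main}
Let $d\ge1$, $\sigma>0$ and $P\in\cP_1(\R^d)$.
\begin{enumerate}[(i)]
\item If $\sS(P)<\infty$, then $P\in\cP_2(\R^d)$, the class $\cF_\sigma$ is $P$-Donsker, and
\[
\sqrt n\,\gwass(P_n,P)\stackrel{d}{\to}L_P^\sigma,\qquad \sqrt n\,\E\big[\gwass(P_n,P)\big]\to\E[L_P^\sigma]<\infty .
\]
\item If $\sS(P)=\infty$, then $L_P^\sigma=\infty$ a.s.\ and $\sqrt n\,\gwass(P_n,P)\to\infty$ in probability.
\item In both cases,
\[
\E[L_P^\sigma]\le\sup_{n\ge1}\sqrt n\,\E\big[\gwass(P_n,P)\big]\lesssim_d\E[L_P^\sigma].
\]
If $P$ has mean zero, then $\E[L_P^\sigma]\asymp_d m_2(P)+\sigma\,\sS\big(\mathsf{Law}(X/\sigma)\big)$.
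\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof1}. The theorem shows that four properties are equivalent: $\cF_\sigma$ is $P$-Donsker; $L_P^\sigma$ is a.s.\ finite; $\E[\gwass(P_n,P)]=O(n^{-1/2})$; and $\sqrt n\,\gwass(P_n,P)$ is tight along some subsequence. If they hold for one $\sigma>0$, they hold for all.

\begin{remark}[Comparison with Condition \eqref{eq:old}]
Lemma~\ref{lem:test} below and the bound $|f(z)|\le\|z\|$ give
\[
\sum_{z\ne0}p_z^{1/2}\lesssim_d\sS(P)\le\sum_{z}\|z\|\,p_z^{1/2}.
\]
The sum on the right corresponds to carrying each charge separately to the origin. The functional $\sS$ also accounts for cancellation between nearby charges.
\end{remark}

\subsection{Bootstrap and Two-Sample Limit Distribution}

The inference procedures of \cite{SGK} under the null extend to the whole range of Theorem~\ref{thm:main}(i). Let $P_n^B$ be the empirical measure of $n$ draws from $P_n$, and let $\PP^B$ denote probability given the data. Let $P_m'$ be the empirical measure of a second, independent sample from $P$.

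\begin{corollary}[Bootstrap and two samples]\label{cor:boot}
Suppose that $\sS(P)<\infty$ and that $P$ is not a point mass. Then
\[
\sup_{t\ge0}\big|\PP^B\big(\sqrt n\,\gwass(P_n^B,P_n)\le t\big)-\PP(L_P^\sigma\le t)\big|\to0\quad\text{a.s.}
\]
Moreover, $\sqrt{mn/(m+n)}\,\gwass(P_n,P_m')\stackrel{d}{\to}L_P^\sigma$ as $m,n\to\infty$.
\end{corollary}

See Appendix~\ref{app:cor} for the proof.

\section{Explicit Criteria}

\subsection{Optimal Tail and Moment Conditions}

For $u\ge1$, define
\[
h_1(u):=1,\qquad h_2(u):=\sqrt{\log(eu)},\qquad h_d(u):=u^{d/2-1}\quad(d\ge3),
\]
and set
\[
\sT_\sigma(P):=m_2(P)+\int_\sigma^\infty h_d(t/\sigma)\,P(\|x\|>t)^{1/2}\dd t .
\]
Whether $\sT_\sigma(P)$ is finite does not depend on $\sigma$. We call $P$ \emph{radially decreasing} if, apart from a possible atom at the origin, it has a density $p(\|x\|)$ with $p$ nonincreasing.

\begin{theorem}[Optimal tail condition]\label{thm:tail}
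Let $P\in\cP_1(\R^d)$ and $\sigma>0$.
\begin{enumerate}[(i)]
\item For all $n$, we have $\E[\gwass(P_n,P)]\lesssim_d n^{-1/2}\,\sT_\sigma(P)$. If $\sT_\sigma(P)<\infty$, then $\sS(P)<\infty$.
\item If $P$ is radially decreasing, then $\E[L_P^\sigma]\asymp_d\sT_\sigma(P)$. Hence the limit theorem holds for $P$ if and only if $\sT_\sigma(P)<\infty$.
\item If $\sT_\sigma(P)=\infty$, then the limit theorem fails for some $P'\in\cP_1(\R^d)$ that satisfies $P'(\|x\|>t)\le P(\|x\|>t)$ for all $t$.
\end{enumerate}
\end{theorem}

Part (iii) says that no weaker upper bound on the tails can guarantee the limit theorem. In terms of moments, the result reads as follows.

\begin{corollary}[Optimal moment condition]\label{cor:moment}
Let $q:=\max(d,2)$. Let $\beta_d:=2$ if $d=2$, and $\beta_d:=1$ otherwise. The limit theorem holds whenever
\[
\E\big[\|X\|^q\log^\beta(e+\|X\|)\big]<\infty
\]
for some $\beta>\beta_d$. It fails for some $P$ that satisfies this condition with $\beta=\beta_d$.
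\end{corollary}

Theorem~\ref{thm:tail} is proved in Section~\ref{sec:proof2}, and the corollary in Appendix~\ref{app:cor}.

\begin{remark}[Dependence on $\sigma$]
Suppose $\sT_1(P)<\infty$ and $\sigma\le1$. Part (i) bounds $\sqrt n\,\E[\gwass(P_n,P)]$ by a multiple of $\sigma^{1-d/2}$ when $d\ge3$, and of $\sqrt{\log(e/\sigma)}$ when $d=2$. The corresponding bound in \cite[Corollary 1]{SGK} is $\sigma^{1-d/2}\log n$. By part (ii), our orders are attained by every radially decreasing density.
\end{remark}

\subsection{A Deterministic Criterion}

When $d\ge2$, the tails alone do not decide the matter. For instance, a distribution on a coordinate axis has the same shell costs as in dimension one. We now describe the shell costs of an arbitrary $P$ without reference to randomness.

Fix $k$, and let $V:=\{z\in V_k:p_z>0\}$. Assign a conductance $c_{xy}\ge0$ to each unordered pair of distinct points of $V\cup\{0\}$. Let $R_c(z)$ be the effective resistance between $z$ and $0$ in this network. Define
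\[
e_k(P):=\inf_c\Big(\sum_{\{x,y\}}c_{xy}\|x-y\|^2\Big)^{1/2}\Big(\sum_{z\in V}p_zR_c(z)\Big)^{1/2},
\]
where the infimum runs over connected networks, and $e_k(P):=0$ if $V$ is empty.

\begin{theorem}[Resistance criterion]\label{thm:network}
For every $P$ and every $k\ge0$,
\[
s_k(P)\le e_k(P)\lesssim_d\sqrt{\log(k+2)}\;s_k(P).
\]
Consequently, for $P\in\cP_1(\R^d)$, the limit theorem holds if $\sum_ke_k(P)<\infty$, and it fails if $\sum_ke_k(P)/\sqrt{\log(k+2)}=\infty$.
\end{theorem}

The proof, in Section~\ref{sec:proof3}, also shows that $2e_k(P)$ is the minimum of a convex function of $c$.

\section{Proofs of Main Results}

The central comparison, Lemma~\ref{lem:compare}, is proved in this section. The other lemmas are proved in Appendix~\ref{app:lemmas}.

We need some further notation. A \emph{triadic cube} is a set $Q=3^iI_z$ with $i\ge0$ and $z\in\Z^d$; its side is $\ell(Q)=3^i$. Any two triadic cubes are nested or disjoint. The shell $A_k$ is a union of $3^d-1$ triadic cubes of side $3^k$. Let $\cQ_k$ be the finite family of all triadic cubes contained in $A_k$, and let
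\[
Q^*:=\{x:\dist_\infty(x,Q)<\ell(Q)/2\}.
\]

We also use the cutoffs $\chi_k(x):=(1-4\cdot3^{-k}\dist_\infty(x,A_k))_+$. The function $\chi_k$ equals $1$ on $A_k$ and is supported in $\{\frac14 3^k\le|x|_\infty\le\frac74 3^k\}$. Each point lies in at most two of these supports. For $f\in\Lip$, we have $|f|\le2\sqrt d\,3^k$ on the support of $\chi_k$, so $\chi_kf$ is $(1+8\sqrt d)$-Lipschitz.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

The first two lemmas bound $S(\mu)$ from below.

\begin{lemma}[Separated cubes]\label{lem:test}
Let $\mu$ be a measure on $V_k$. Let $\cA\subset\cQ_k$ be such that no point lies in more than $M$ of the sets $Q^*$, $Q\in\cA$. Then $\sum_{Q\in\cA}\ell(Q)\mu(Q)^{1/2}\le6M\,S(\mu)$. In particular,
\begin{equation}\label{eq:basic}
\sum_{z\in V_k}\mu(\{z\})^{1/2}+3^k\mu(V_k)^{1/2}\lesssim_dS(\mu).
\end{equation}
\end{lemma}

\begin{lemma}[Occupied cubes]\label{lem:occupied}
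For every measure $\mu$ on $V_k$ and every $n\ge1$,
\[
\sum_{Q\in\cQ_k}\ell(Q)\min\{n\mu(Q),1\}\lesssim_d\sqrt n\,S(\mu).
\]
\end{lemma}

With these in hand, we can dominate the empirical process by the Gaussian one, uniformly in the sample size and in the shell.

\begin{lemma}[Gaussian comparison]\label{lem:compare}
Let $\nu_n$ be the empirical measure of an i.i.d.\ sample $Y_1,\dots,Y_n$ from a probability measure $\nu$ on $\Z^d$. Let $\mu$ be the restriction of $\nu$ to $V_k$. Then
\[
\E\Big[\sup_{f\in\Lip}\big|\sqrt n(\nu_n-\nu)(f\ind_{V_k})\big|\Big]\lesssim_dS(\mu).
\]
\end{lemma}

\begin{proof}
Let $J:=\{i:Y_i\in V_k\}$, and let $\gamma_i$ be i.i.d.\ standard normal variables independent of the sample. By symmetrization and Jensen's inequality, the left side is at most
\begin{equation}\label{eq:symm}
\sqrt{2\pi/n}\;\E\Big[\sup_{f\in\Lip}\sum_{i\in J}\gamma_if(Y_i)\Big].
\end{equation}

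Condition on the sample, and put $N:=\sum_{i\in J}\delta_{Y_i}$ and $\omega:=2n\mu$. We regard each $Y_i$, $i\in J$, as a divisible unit of mass, and $\omega$ as a capacity. Process the cubes of $\cQ_k$ in order of increasing side. In each cube $Q$, place as much as possible of the unplaced mass from $Q$ onto the unused capacity in $Q$. At the end, send all mass that is still unplaced to the origin.

Until $Q$ has been processed, no mass crosses its boundary. The unplaced mass in $Q$ minus the unused capacity in $Q$ therefore equals $N(Q)-\omega(Q)$. Just after $Q$ is processed, one of these two quantities is zero, so the unplaced mass is $(N(Q)-\omega(Q))_+$. Mass placed in its own unit cube does not move. Mass left over by $Q$ and placed at the next stage, in the parent of $Q$ or at the origin, moves at most $3\sqrt d\,\ell(Q)$.

Let $\kappa_i$ be the final distribution of the $i$th unit. It is a probability measure on $V_k\cup\{0\}$, and we have shown that
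\[
\sum_{i\in J}\kappa_i\le\omega\ \text{ on }V_k,\qquad
\sum_{i\in J}\int\|y-Y_i\|\dd\kappa_i(y)\le3\sqrt d\sum_{Q\in\cQ_k}\ell(Q)\big(N(Q)-\omega(Q)\big)_+ .
\]
For any function $f$ with $f(0)=0$, we get $\sum_i(\kappa_if)^2\le\sum_i\kappa_if^2\le\omega f^2$. Thus the covariance of $f\mapsto\sum_i\gamma_i\kappa_if$ is dominated by that of $Z_\omega$. For $f\in\Lip$ we also have $|f(Y_i)-\kappa_if|\le\int\|y-Y_i\|\dd\kappa_i(y)$. By (G1),
\begin{equation}\label{eq:cond}
\E_\gamma\Big[\sup_{f\in\Lip}\sum_{i\in J}\gamma_if(Y_i)\Big]\le\sqrt{2n}\,S(\mu)+3\sqrt d\sum_{Q\in\cQ_k}\ell(Q)\big(N(Q)-\omega(Q)\big)_+ .
\end{equation}

It remains to average over the sample. The variable $N(Q)$ is binomial with mean $m=n\mu(Q)$, and $\omega(Q)=2m$. For $m>0$, the quantity $(N(Q)-2m)_+$ is bounded both by $N(Q)$ and by $(N(Q)-m)^2/(4m)$. Its expectation is therefore at most $\min\{m,1\}$, and this is also true for $m=0$. By Lemma~\ref{lem:occupied}, the right side of \eqref{eq:cond} has expectation $\lesssim_d\sqrt n\,S(\mu)$. Substituting into \eqref{eq:symm} proves the lemma.
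\end{proof}

The last lemma describes a smoothed function within a unit cube. For a multi-index $\alpha\ne0$, put $u_{z,\alpha}(x):=(x-z)^\alpha\ind_{I_z}(x)$ and $b_\alpha:=\sqrt d\,\sigma^{1-|\alpha|}/\sqrt{\alpha!}$. Note that $\sum_\alpha b_\alpha<\infty$.

\begin{lemma}[Local expansion]\label{lem:taylor}
Let $\pi(x):=z$ for $x\in I_z$. For every $f\in\Lip$, there are coefficients with $|c_{z,\alpha}(f)|\le b_\alpha$ such that
\begin{equation}\label{eq:expand}
\bar f=\sum_{k\ge0}(\bar f\circ\pi)\ind_{A_k}+\sum_{z\in\Z^d}\sum_{\alpha\ne0}c_{z,\alpha}(f)\,u_{z,\alpha}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We abbreviate $m_2=m_2(P)$, $s_k=s_k(P)$ and $\sS=\sS(P)$. By \eqref{eq:basic}, $m_2\lesssim_d1+\sum_k3^kP(A_k)^{1/2}\lesssim_d1+\sS$. In particular, $\sS<\infty$ implies $P\in\cP_2(\R^d)$.

\medskip
\noindent\underline{Step 1} (Upper bound). Let $P\in\cP_2(\R^d)$. By dominated convergence, $\GG_n$ can be applied to \eqref{eq:expand} term by term. Since $\bar f\in\Lip$, Lemma~\ref{lem:compare} with $Y_i=\pi(X_i)$ gives
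\[
\E\Big[\sup_{f\in\Lip}\big|\GG_n\big((\bar f\circ\pi)\ind_{A_k}\big)\big|\Big]\lesssim_ds_k .
\]
Next, $\E|\GG_n(u_{z,\alpha})|\le\|u_{z,\alpha}\|_{L^2(P)}$. This norm is at most $p_z^{1/2}$ for $z\ne0$, and at most $m_2$ for $z=0$. Also $\sum_{z\ne0}p_z^{1/2}\lesssim_d\sS$ by \eqref{eq:basic}. Summing over all terms,
\begin{equation}\label{eq:upper}
\sup_{n\ge1}\E\big[\|\GG_n\|_{\cF_\sigma}\big]\lesssim_{d,\sigma}m_2+\sS .
\end{equation}

\noindent\underline{Step 2} (Proof of (i)). Suppose $\sS<\infty$. Let $T_Rf$ be the part of \eqref{eq:expand} with $k<R$, $z\in3^RI_0$ and $|\alpha|\le R$. The termwise bounds of Step~1 are summable and do not depend on $n$. Hence
\[
\lim_{R\to\infty}\ \sup_{n\ge1}\ \E\Big[\sup_{f\in\Lip}|\GG_n(\bar f-T_Rf)|\Big]=0 .
\]
For fixed $R$, the functions $T_Rf$ are linear combinations, with bounded coefficients, of finitely many bounded functions. Partition the set of coefficients into finitely many small pieces. For any $\epsilon>0$, this yields a finite partition of $\cF_\sigma$ such that the largest oscillation of $\GG_n$ on a piece has expectation at most $\epsilon$, for all $n$. The marginals of $\GG_n$ converge to those of $G_P$. By the finite-partition criterion for weak convergence \cite[Theorems 1.5.4 and 1.5.6]{VW}, $\cF_\sigma$ is $P$-Donsker. Consequently $\|\GG_n\|_{\cF_\sigma}\stackrel{d}{\to}L_P^\sigma$.

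Replacing $X_i$ by $X_i'$ changes $\|\GG_n\|_{\cF_\sigma}$ by at most $\|X_i-X_i'\|/\sqrt n$. By the Efron--Stein inequality, its variance is at most $m_2^2$. Together with \eqref{eq:upper}, this shows that the sequence is bounded in $L^2$. The means therefore converge to $\E[L_P^\sigma]<\infty$.

\medskip
\noindent\underline{Step 3} (Lower bound). Let $P\in\cP_2(\R^d)$. We show that
\begin{equation}\label{eq:lower}
\sS\lesssim_{d,\sigma}\Lambda:=m_2+\E[L_P^\sigma].
\end{equation}
Let $Z$ be an isonormal Gaussian process on $L^2(P)$, and realize $G_P(h)=Z(h)-Z(1)Ph$. Fix $R\ge1$. Let $W$ be the set of $z\in V_0\cup\dots\cup V_{R-1}$ with $p_z>0$. The variables $g_z:=p_z^{-1/2}Z(\ind_{I_z})$, $z\in W$, are i.i.d.\ standard normal.

Let $f$ be a function of $g=(g_z)_{z\in W}$ taking finitely many values in $\Lip$. Since $|P\bar f|\le m_2$, we have $\E[Z(\bar f)]\le\Lambda$. Conditioning on $g$ turns this into
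\begin{equation}\label{eq:project}
\E\Big[\sum_{z\in W}g_z\,p_z^{-1/2}\int_{I_z}\bar f\dd P\Big]\le\Lambda .
\end{equation}
We use two choices of $f$.

First take $f=\sum_{z\in W}\sign(g_z)\phi_z$, where $\phi_z(x):=(\frac12-|x-z|_\infty)_+$. This function lies in $\Lip$. There is a constant $c=c(d,\sigma)>0$ such that $(\phi_z)_\sigma\ge c$ on $I_z$. By independence of the $g_z$, \eqref{eq:project} gives
\[
\sqrt{2/\pi}\sum_{z\in W}p_z^{1/2}\big(c-(\phi_z)_\sigma(0)\big)\le\Lambda .
\]
Chebyshev's inequality gives $p_z^{1/2}\le2m_2$ for $z\ne0$, and $\sum_z(\phi_z)_\sigma(0)\le\frac12$. Therefore
\begin{equation}\label{eq:cells}
\sum_{z\in W}p_z^{1/2}\lesssim_{d,\sigma}\Lambda .
\end{equation}

For the second choice, note that the restrictions of $\Lip$ to $V_k$ form a compact set. For each $k<R$ we can thus choose a function $f_k$ of $(g_z)_{z\in W\cap V_k}$, with finitely many values in $\Lip$, such that $\E[Z_{\mu_k}(f_k)]\ge s_k/2$. Take
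\[
f=c'\sum_{k<R}\chi_kf_k,\qquad c':=\frac1{4(1+8\sqrt d)},
\]
which lies in $\Lip$. For $j\ne k$, the function $f_k$ is independent of the $g_z$ with $z\in V_j$. Since $\chi_k=1$ on $V_k$,
\[
\E\Big[\sum_{z\in W}p_z^{1/2}g_zf(z)\Big]=c'\sum_{k<R}\E[Z_{\mu_k}(f_k)]\ge\frac{c'}2\sum_{k<R}s_k .
\]
On $I_z$ we have $|\bar f-f(z)|\le(2\sigma+1)\sqrt d$. The left side above therefore differs from that of \eqref{eq:project} by at most $(2\sigma+1)\sqrt d\sum_{z\in W}p_z^{1/2}$. By \eqref{eq:cells}, $\sum_{k<R}s_k\lesssim_{d,\sigma}\Lambda$. Letting $R\to\infty$ proves \eqref{eq:lower}.

\medskip
\noindent\underline{Step 4} (Proof of (ii)). Suppose $\sS=\infty$. If $P\in\cP_2(\R^d)$, then \eqref{eq:lower} and (G4) show that $L_P^\sigma=\infty$ a.s. For every $t$ and every finite $\cD'\subset\cD$, the multivariate central limit theorem gives
\[
\limsup_{n\to\infty}\PP\big(\|\GG_n\|_{\cF_\sigma}\le t\big)\le\PP\Big(\max_{f\in\cD'}|G_P(f_\sigma)|\le t\Big).
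\]
The right side tends to zero as $\cD'$ increases to $\cD$.

If $P\notin\cP_2(\R^d)$, then some coordinate function $h$ has infinite variance. Let $\theta$ be the characteristic function of $h(X)-Ph$. Since $1-|\theta(t)|^2=\E[1-\cos(t(h(X_1)-h(X_2)))]$, Fatou's lemma gives $(1-|\theta(t)|^2)/t^2\to\infty$ as $t\to0$. Hence $|\theta(u/\sqrt n)|^n\to0$ for every $u\ne0$. With $\gamma$ standard normal, dominated convergence yields
\[
\E\big[e^{-\GG_n(h)^2/2}\big]=\E\big[\theta(\gamma/\sqrt n)^n\big]\to0 .
\]
Thus $\|\GG_n\|_{\cF_\sigma}\ge|\GG_n(h)|\to\infty$ in probability.

\medskip
\noindent\underline{Step 5} (Proof of (iii)). The first inequality follows from (i) and (ii). For the remaining claims, note that $\gwass(P_n,P)$ and the law of $L_P^\sigma$ are invariant under translation of $P$. They also scale linearly when $X$ and $\sigma$ are multiplied by the same constant. We may therefore assume that $P$ has mean zero and that $\sigma=1$. We may also assume $P\in\cP_2(\R^d)$, since otherwise all the quantities are infinite. Testing with the coordinate functions gives $m_2\lesssim_d\E[L_P^1]$. By \eqref{eq:upper} and \eqref{eq:lower},
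\[
\E[L_P^1]\le\sup_{n\ge1}\E\big[\|\GG_n\|_{\cF_1}\big]\lesssim_dm_2+\sS\lesssim_d\E[L_P^1].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}\label{sec:proof2}

We use the fact that, for a given total mass, the uniform measure has the largest shell cost up to a constant.

\begin{lemma}[Largest shell cost]\label{lem:size}
Every measure $\mu$ on $V_k$ satisfies $S(\mu)\lesssim_d3^kh_d(3^k)\mu(V_k)^{1/2}$. The counting measure $\mathsf n_k$ on $V_k$ satisfies $S(\mathsf n_k)\gtrsim_d3^kh_d(3^k)\,3^{kd/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Finiteness of $\sT_\sigma(P)$ does not depend on $\sigma$, and $\sT_\sigma(P)=\sigma\,\sT_1(\mathsf{Law}(X/\sigma))$. We may thus assume $\sigma=1$.

\textbf{Proof of (i).} We may assume $\sT_1(P)<\infty$. Lemma~\ref{lem:size} gives
\begin{equation}\label{eq:shellsum}
\sS(P)\lesssim_d\sum_{k\ge0}3^kh_d(3^k)P(A_k)^{1/2}.
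\end{equation}
By Chebyshev's inequality, the terms with $k\le1$ are $\lesssim_dm_2(P)$. For $k\ge2$ and $t\in[3^{k-2},3^{k-1}]$, we have $P(A_k)\le P(\|x\|>t)$ and $h_d(3^k)\lesssim_dh_d(t)$. Integrating over these intervals gives $\sS(P)\lesssim_d\sT_1(P)$. Now apply \eqref{eq:upper}.

\textbf{Proof of (ii).} The distribution $P$ has mean zero. By part (i) and Theorem~\ref{thm:main}(iii), it suffices to prove $\sT_1(P)\lesssim_dm_2(P)+\sS(P)$. Put $t_k:=\sqrt d\,3^{k+1}/2$ and $\tau_k:=P(t_k<\|x\|\le t_{k+1})$. Since $\|x\|\le t_k$ on $A_k$ and $p$ is nonincreasing, we have $\mu_k\ge p(t_k)\,\mathsf n_k$ and $\tau_k\lesssim_d3^{kd}p(t_k)$. By Lemma~\ref{lem:size},
\[
s_k(P)\ge p(t_k)^{1/2}S(\mathsf n_k)\gtrsim_d3^kh_d(3^k)\,\tau_k^{1/2}.
\]
It follows that
\[
\int_{t_0}^\infty h_d(t)P(\|x\|>t)^{1/2}\dd t\lesssim_d\sum_{k\ge0}3^kh_d(3^k)\sum_{j\ge k}\tau_j^{1/2}\lesssim_d\sum_{j\ge0}3^jh_d(3^j)\,\tau_j^{1/2}\lesssim_d\sS(P).
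\]
The integral over $[1,t_0]$ is $\lesssim_dm_2(P)$ by Chebyshev's inequality.

\textbf{Proof of (iii).} Let $U$ be uniform on the unit ball and independent of $X$, and let $P'$ be the law of $\|X\|U$. Then $P'$ is radially decreasing, and
\[
\tfrac12P(\|x\|>2t)\le P'(\|x\|>t)\le P(\|x\|>t).
\]
Hence $\sT_1(P')=\infty$, and part (ii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:network}}\label{sec:proof3}

Assume that $V$ is nonempty, and write $s_k=s_k(P)$ and $e_k=e_k(P)$. Identify $\R^V$ with the functions on $V\cup\{0\}$ that vanish at $0$. Let $\Delta_c$ be the matrix of the quadratic form
\[
\cE_c(f):=\sum_{\{x,y\}}c_{xy}\big(f(x)-f(y)\big)^2
\]
on $\R^V$. For a connected network, $\Delta_c$ is invertible and $R_c(z)=\Delta_c^{-1}(z,z)$. Put $D:=\mathrm{diag}(p_z)$ and $\zeta:=D^{1/2}g$, so that $Z_{\mu_k}(f)=\zeta\cdot f$. Set
\[
B(c):=\sum_{\{x,y\}}c_{xy}\|x-y\|^2,\qquad T(c):=\sum_{z\in V}p_zR_c(z)=\tr(D\Delta_c^{-1})=\E[\zeta\cdot\Delta_c^{-1}\zeta].
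\]
For any random element $f$ of $\R^V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\E[\zeta\cdot f]\le T(c)^{1/2}\,\E[\cE_c(f)]^{1/2}.
\end{equation}
Since $\cE_c(f)\le B(c)$ for $f\in\Lip$, we obtain $s_k\le e_k$. We turn to the reverse bound.

\medskip
\noindent\underline{Step 1} (The optimal network). Set $T(c)=\infty$ for disconnected networks. The formula $R_c(z)=\sup_f\{2f(z)-\cE_c(f)\}$ shows that $B+T$ is convex and lower semicontinuous. It tends to infinity as $\max c_{xy}\to\infty$, so it has a minimizer $c$. Because $B(tc)=tB(c)$ and $T(tc)=T(c)/t$, the minimum is $2e_k$, and $B(c)=T(c)=e_k$.

Define the Gaussian potential $u:=\Delta_c^{-1}\zeta$, with $u(0)=0$. Then $\E[\zeta\cdot u]=e_k$. The right derivative of $T$ with respect to $c_{xy}$ equals $-\E[(u(x)-u(y))^2]$. Minimality therefore gives
\begin{equation}\label{eq:KKT}
\E\big[(u(x)-u(y))^2\big]\le\|x-y\|^2,\qquad x,y\in V\cup\{0\}.
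\end{equation}

\noindent\underline{Step 2} (Lipschitz truncation). For $\lambda>2\sqrt d$, consider the $\lambda$-Lipschitz function
\[
v(x):=\min_{y\in V\cup\{0\}}\{u(y)+\lambda\|x-y\|\},\qquad x\in\R^d .
\]
Fix $x\in V\cup\{0\}$, and let $E_x:=\{v(x)\ne u(x)\}$. On this event, $u(x)-u(y)>\lambda\|x-y\|$ for some $y\ne x$. Such a $y$ satisfies $1\le\|x-y\|\le\sqrt d\,3^{k+1}$. Hence, for one of at most $C_d(k+1)$ dyadic values of $r$,
\[
M_r:=\max_{y\in V\cup\{0\}:\ \|y-x\|\le2r}\big(u(x)-u(y)\big)>\lambda r .
\]
By \eqref{eq:KKT}, we can apply (G2) with the linear process $y\mapsto\xi\cdot(x-y)$, where $\xi\sim\mathcal N(0,\mathrm I_d)$. This gives $\E[M_r]\le2r\sqrt d$. By (G3),
\[
\PP(E_x)\le\delta:=C_d(k+1)\,e^{-(\lambda-2\sqrt d)^2/8}.
\]

\noindent\underline{Step 3} (Conclusion). Let $w:=u-v+v(0)$, an element of $\R^V$. The increment $w(x)-w(y)$ vanishes outside $E_x\cup E_y$. It is always bounded in absolute value by $|u(x)-u(y)|+\lambda\|x-y\|$, whose $L^4$ norm is at most $(\lambda+2)\|x-y\|$. Thus
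\[
\E\big[(w(x)-w(y))^2\big]\le\sqrt{2\delta}\,(\lambda+2)^2\|x-y\|^2 .
\]
Take $\lambda=C_d'\sqrt{\log(k+2)}$, with $C_d'$ so large that $\sqrt{2\delta}(\lambda+2)^2\le\frac14$ for all $k$. Then $\E[\cE_c(w)]\le B(c)/4$, and \eqref{eq:CS} gives $\E[\zeta\cdot w]\le e_k/2$. Since $(v-v(0))/\lambda\in\Lip$,
\[
e_k=\E\big[\zeta\cdot(v-v(0))\big]+\E[\zeta\cdot w]\le\lambda s_k+e_k/2 .
\]
Hence $e_k\le2\lambda s_k$. The last assertion of the theorem follows from Theorem~\ref{thm:main}.\qed

\section{Concluding Remarks and Future Directions}

The limit theorem for the empirical SWD needs no hypothesis beyond finiteness of the limit variable. This gives an exact criterion in every dimension, and with it the optimal tail and moment conditions.

For general $P$, the exact criterion is expressed through the Gaussian expectations $s_k(P)$. We do not know whether the deterministic condition $\sum_ke_k(P)<\infty$ is equivalent to it, that is, whether the factor $\sqrt{\log(k+2)}$ in Theorem~\ref{thm:network} can be dropped. Our proof of that theorem never uses that the covariance $D$ is diagonal. Now $\inf_cB(c)\tr(D\Delta_c^{-1})$ is superadditive in $D$. Removing the factor for all covariances would therefore show that the transportation cost space over $\R^d$ has cotype 2, which is open already for $d=2$ \cite{DKOS}. The diagonal case needed here may be easier.

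\appendix

\section{Supplementary Proofs of Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:test}}

Discard the cubes with $\mu(Q)=0$. Let $\phi_Q:=(\ell(Q)/2-\dist_\infty(\cdot,Q))_+$. This function is 1-Lipschitz, equals $\ell(Q)/2$ on $Q$, and vanishes outside $Q^*$. It also vanishes at the origin, because $\dist_\infty(0,Q)\ge3^k/2\ge\ell(Q)/2$.

Put $\epsilon_Q:=\sign Z_\mu(\ind_Q)$. For any two points, at most $2M$ of the functions $\phi_Q$, $Q\in\cA$, are nonzero at one of them. Hence $(2M)^{-1}\sum_{Q\in\cA}\epsilon_Q\phi_Q\in\Lip$. Gaussian regression gives
\[
\E\big[\epsilon_QZ_\mu(\phi_Q)\big]=\sqrt{\frac2\pi}\,\frac{\mu(\ind_Q\phi_Q)}{\mu(Q)^{1/2}}=\frac{\ell(Q)\mu(Q)^{1/2}}{\sqrt{2\pi}} .
\]
Summing over $Q$ proves the first claim, since $2\sqrt{2\pi}<6$. For \eqref{eq:basic}, apply it to the cubes of side $1$ and to the cubes of side $3^k$, with $M=3^d$ in both cases.\qed

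\subsection{Proof of Lemma \ref{lem:occupied}}

Let $\psi(m):=\min\{m,m^{1/4}\}$, so that $\psi(m)\ge\min\{m,1\}$. It suffices to bound $\sum_{Q\in\cQ_k}a(Q)$, where $a(Q):=\ell(Q)\psi(n\mu(Q))$. Note that $\psi(Km)\ge K^{1/4}\psi(m)$ for $K\ge1$.

\medskip
\noindent\underline{Step 1} (Reduction to regular cubes). Call two cubes of $\cQ_k$ \emph{neighbors} if they have the same side and their closures meet. Each cube has at most $3^d$ neighbors, itself included. Set $K:=(2\cdot3^d)^4$. Call $Q$ \emph{regular} if $\mu(Q')\le K\mu(Q)$ for every neighbor $Q'$.

An irregular cube $Q$ has a neighbor $Q'$ with $a(Q)\le K^{-1/4}a(Q')$, and each $Q'$ arises in this way at most $3^d$ times. The irregular cubes therefore contribute at most half of the finite sum $\sum_Qa(Q)$. It remains to bound the contribution of the regular cubes.

\medskip
\noindent\underline{Step 2} (Regular cubes of comparable mass). For $j\in\Z$, let $\cR_j$ be the family of regular cubes with $16^j\le n\mu(Q)<16^{j+1}$. Scan $\cR_j$ in order of decreasing side, and keep $Q$ if $Q^*$ is disjoint from the enlargements of all cubes kept before. Call the resulting family $\cA_j$. Assign each $Q'\in\cR_j$ to some $Q\in\cA_j$ with $\ell(Q)\ge\ell(Q')$ and $Q^*\cap(Q')^*\ne\emptyset$.

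Suppose $Q'$ is assigned to $Q$. Let $Q''\in\cQ_k$ be the cube of side $\ell(Q)$ that contains $Q'$. Then $(Q'')^*$ meets $Q^*$, so $Q''$ is a neighbor of $Q$. As $Q$ is regular, the union of its neighbors has $n\mu$-measure at most $3^dK\,16^{j+1}$. Distinct cubes of equal side are disjoint, so at most $16\cdot3^dK$ cubes of any given side are assigned to $Q$. Summing the geometric series of sides, and then applying Lemma~\ref{lem:test} with $M=1$, we get
\[
4^j\sum_{Q'\in\cR_j}\ell(Q')\lesssim_d4^j\sum_{Q\in\cA_j}\ell(Q)\le\sqrt n\sum_{Q\in\cA_j}\ell(Q)\mu(Q)^{1/2}\le6\sqrt n\,S(\mu).
\]

Finally, $\psi(m)\le16\cdot2^{-|j|}4^j$ for $16^j\le m<16^{j+1}$. Hence $\sum_{Q\in\cR_j}a(Q)\lesssim_d2^{-|j|}\sqrt n\,S(\mu)$. Summing over $j\in\Z$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:taylor}}

Let $H_\alpha$ be the multivariate Hermite polynomial, normalized so that $\E[H_\alpha(\xi)^2]=\alpha!$ for $\xi\sim\mathcal N(0,\mathrm I_d)$. For $\alpha\ne0$ it has mean zero, and differentiating the Gaussian kernel gives
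\[
\partial^\alpha f_\sigma(x)=\sigma^{-|\alpha|}\,\E\big[(f(x+\sigma\xi)-f(x))H_\alpha(\xi)\big].
\]
By the Cauchy--Schwarz inequality, $|\partial^\alpha f_\sigma|/\alpha!\le b_\alpha$ everywhere. On $I_z$, the Taylor remainder of order $m$ at $z$ is thus at most $\sum_{|\alpha|=m}b_\alpha$, which tends to zero. So \eqref{eq:expand} holds with $c_{z,\alpha}(f):=\partial^\alpha f_\sigma(z)/\alpha!$. The first sum has no term for $I_0$ because $\bar f(0)=0$.\qed

\subsection{Proof of Lemma \ref{lem:size}}

\textbf{Upper bound.} Let $M:=3^{k+2}$, and identify $\{z\in\Z^d:|z|_\infty<M/2\}$ with the discrete torus $(\Z/M\Z)^d$. For $f\in\Lip$, the function $\chi_kf$ vanishes on the boundary of this box. As a function on the torus, it is therefore bounded by $C_dM$, and its nearest-neighbor differences are bounded by $C_d$. Expand
\[
\chi_kf=\sum_{y\in\Z^d,\ |y|_\infty<M/2}a_y\,\mathrm e_y,\qquad \mathrm e_y(z):=\exp(2\pi\mathrm i\,y\cdot z/M).
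\]
Parseval's identity and the bound $|\exp(2\pi\mathrm i\,y_j/M)-1|\ge4|y_j|/M$ give $\sum_y(1+\|y\|^2)|a_y|^2\lesssim_dM^2$. We have $Z_\mu(f)=\sum_ya_yZ_\mu(\mathrm e_y)$ and $\E|Z_\mu(\mathrm e_y)|^2=\mu(V_k)$. By the Cauchy--Schwarz inequality,
\[
S(\mu)\lesssim_dM\,\mu(V_k)^{1/2}\Big(\sum_{|y|_\infty<M/2}\frac1{1+\|y\|^2}\Big)^{1/2}\lesssim_d3^kh_d(3^k)\,\mu(V_k)^{1/2}.
\]

\textbf{Lower bound.} By \eqref{eq:basic}, $S(\mathsf n_k)\gtrsim_d3^{kd}+3^k3^{kd/2}$. This settles the case $d\ne2$, and also any finite number of values of $k$ when $d=2$.

Now let $d=2$ and $\ell:=3^k$. Let $\rho$ be the uniform distribution on a square $Q\in\cQ_k$ of side $\ell$, and let $\rho_n$ be its empirical measure. The theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT} gives an absolute constant $c>0$ such that
\[
\E[\wass(\rho_n,\rho)]\ge c\,\ell\sqrt{(\log n)/n}
\]
for all large $n$. (They treat two independent samples; this form follows by the triangle inequality.) Let $\nu$ and $\nu_n$ be the images of $\rho$ and $\rho_n$ under $\pi$. Then $\nu\le\ell^{-2}\mathsf n_k$ and $\wass(\nu_n,\nu)\ge\wass(\rho_n,\rho)-\sqrt2$. Taking $n=\ell$ in Lemma~\ref{lem:compare}, we obtain for large $k$ that
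\[
c\,\ell\sqrt{\log\ell}-\sqrt{2\ell}\le\sqrt n\,\E[\wass(\nu_n,\nu)]\lesssim S(\nu)\le\ell^{-1}S(\mathsf n_k).
\]
Hence $S(\mathsf n_k)\gtrsim\ell^2\sqrt{\log\ell}$ for large $k$, as required.\qed

\section{Proofs of Corollaries}\label{app:cor}

\subsection{Proof of Corollary \ref{cor:boot}}

By Theorem~\ref{thm:main}, $\cF_\sigma$ is $P$-Donsker, and its envelope $\|x\|+\sigma\sqrt d$ is square integrable. For such a class, the bootstrap empirical process converges weakly to $G_P$, conditionally on almost every data sequence \cite[Section 3.6]{VW}. The distribution function of $L_P^\sigma$ is continuous by \cite[Lemma 1]{SGK}, whose proof uses only that $G_P$ is tight and that $P$ is not a point mass. P\'olya's theorem now gives the first claim.

For the second, write
\[
\sqrt{\tfrac{mn}{m+n}}\,(P_n-P_m')=\sqrt{\tfrac m{m+n}}\;\GG_n-\sqrt{\tfrac n{m+n}}\;\GG_m',
\]
where $\GG_m'$ is the empirical process of the second sample. Along any subsequence on which $m/(m+n)$ converges, the right side converges weakly to a process distributed as $G_P$. The continuous mapping theorem completes the proof.\qed

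\subsection{Proof of Corollary \ref{cor:moment}}

We have $3^kh_d(3^k)\asymp_d3^{kq/2}(k+1)^{(\beta_d-1)/2}$. By \eqref{eq:shellsum} and the Cauchy--Schwarz inequality,
\[
\sS(P)^2\lesssim_d\sum_{k\ge0}3^{kq}(k+1)^\beta P(A_k)\cdot\sum_{k\ge0}(k+1)^{\beta_d-1-\beta}.
\]
Both sums are finite under the moment condition with $\beta>\beta_d$.

For the converse, let $\|X\|$ take the value $3^k$, $k\ge2$, with probability proportional to $3^{-kq}k^{-\beta_d-1}(\log k)^{-2}$. The moment with $\beta=\beta_d$ is finite because $\sum_kk^{-1}(\log k)^{-2}<\infty$. On the other hand, $\sT_1(P)\gtrsim_d\sum_k(k\log k)^{-1}=\infty$. The distribution $P'$ of Theorem~\ref{thm:tail}(iii) satisfies the same moment condition, and the limit theorem fails for it.\qed

\end{document}
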